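\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fac}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{main}{Theorem 1.1}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Eo}{\mathcal{E}_0}
\newcommand{\T}{\mathcal{T}}

\title{On Suzuki's uniqueness theorem in several complex variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\C^n$ be a bounded domain biholomorphic to the ball. The complex Monge-Amp\`ere mean field equation on $\Omega$ has exactly one solution whenever the mass is at most $e^{-3}n^n$, and $e^{-3}$ cannot be replaced by any number greater than $2$. We also find the optimal order of the uniqueness range on arbitrary hyperconvex domains.
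\end{abstract}

\section{Introduction}
In this paper we extend Suzuki's uniqueness theorem for the mean field equation to several complex variables. Let $\Omega\subset\C^n$ be a bounded hyperconvex domain, $dV$ the Lebesgue measure and $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. We study bounded plurisubharmonic solutions of
\begin{equation}\label{MF}
(dd^cu)^n=\gamma^n\frac{e^{-u}dV}{\int_\Omega e^{-u}dV}\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
The number $\gamma^n$ is called the mass. A smooth solution is the potential of a K\"ahler-Einstein metric of positive curvature which fills the CR boundary, as explained by Guedj, Kolev and Yeganefar (\cite{GKY}). Berman and Berndtsson proved that a solution exists for $0<\gamma<n+1$ (\cite{BB}).

For $n=1$, Suzuki showed that the solution is unique for $\gamma<2$ on every smooth simply connected domain (\cite{Su}), and Bartolucci and Lin treated multiply connected domains (\cite{BL}). For $n\geq2$, uniqueness among circle invariant solutions was studied in \cite{GKY}. The Euclidean ball was settled recently by Deng, Wang, Wang and Zhou (\cite{DWWZ}) and by Chen and Ma (\cite{CM}). On a general domain, Lu and Phung proved uniqueness when $\gamma$ is below a constant which depends on the volume and the diameter (\cite{LP}, see also \cite{BZ}). They record uniqueness in higher dimensions as an open problem. Their constant has no positive lower bound on the biholomorphic images of the ball, so it gives no counterpart of Suzuki's theorem. Our main result is such a counterpart.

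\begin{thm}\label{A}
Let $n\geq2$.
\begin{enumerate}
\item[{\rm(i)}] If $0<\gamma<\frac{n^2}{n+3}$, then {\rm(\ref{MF})} has exactly one solution on every bounded domain biholomorphic to the ball.
\item[{\rm(ii)}] If $2^{1/n}n<\gamma<n+1$, then {\rm(\ref{MF})} has at least two solutions on some bounded domain with real analytic boundary which is biholomorphic to the ball.
\end{enumerate}
\end{thm}

Thus the critical value of $\gamma$ for this class of domains lies between $n-3$ and $2^{1/n}n$, and the critical mass lies between $e^{-3}n^n$ and $2n^n$. We do not determine its exact value.

For other domains, let $\gamma(\Omega)$ be the supremum of all $\gamma_0$ such that (\ref{MF}) has exactly one solution for each $\gamma\in(0,\gamma_0)$. Let $Q$ be a complex ellipsoid of least volume containing $\Omega$, and put
\[
L(\Omega)=1+\frac1n\log\frac{|Q|}{|\Omega|}.
\]

\begin{thm}\label{B}
Let $n\geq2$. Every bounded hyperconvex domain satisfies
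\[
\gamma(\Omega)\geq\frac{n}{4300}\,L(\Omega)^{-\frac{n-1}{n}} .
\]
For every $L\geq1$ there is such a domain with $L(\Omega)\leq L$ and $\gamma(\Omega)\leq120\,nL^{-\frac{n-1}{n}}$.
\end{thm}

\begin{thm}\label{C}
If $n\geq 2$ and a bounded domain $\Omega$ is biholomorphic to a bounded convex domain, then $\gamma(\Omega)\geq n/(336\log(3en))$.
\end{thm}

As in the work of Bando and Mabuchi on compact manifolds (\cite{BM}), uniqueness comes from a lower bound for the first eigenvalue of the Laplacian of $dd^cu$. In the plane this bound follows from Bol's isoperimetric inequality, which is not available for $n\geq2$. We use H\"ormander's estimate, which gives the required bound up to the projection onto holomorphic functions. With a suitable weight it can be added to a Hardy inequality without loss in either constant. The Hardy term absorbs the projection provided that holomorphic functions decay fast enough along the sublevel sets of $u$. We obtain the sharp rate of decay from Berndtsson's convexity theorem and the Sobolev inequality of Jerison and Lee. Neither symmetry nor regularity of the boundary is needed.

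The lower bounds in theorems \ref{B} and \ref{C} use the criterion of Lu and Phung. Combined with the volume estimate of \cite{ACKPZ}, that criterion gives at best the order $L^{-1}$. The optimal exponent requires a slicing argument.

\section{Plurisubharmonic functions}
This section collects the known results that we use. All domains are bounded, $B$ is the unit ball and $\Delta$ is the unit disc. In sections 2--4 we allow $n=1$.

\begin{defn}
Let $\Omega$ be hyperconvex. We write $\Eo(\Omega)$ for the set of bounded plurisubharmonic functions $u$ which tend to $0$ at $\partial\Omega$ and have finite mass $\int_\Omega(dd^cu)^n$. We write $\T(\Omega)$ for the subset of functions of mass at most $1$. The energy of $u$ is $E(u)=\int_\Omega(-u)(dd^cu)^n$.
\end{defn}

\begin{fac}[Comparison principle, \cite{GZ}]\label{comp}
Let $u,v$ be bounded plurisubharmonic functions with $\liminf(u-v)\geq0$ at $\partial\Omega$. Then for $1\leq k\leq n$
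\[
\int_{\{u<v\}}(dd^cv)^k\wedge(dd^cu)^{n-k}\leq\int_{\{u<v\}}(dd^cu)^n .
\]
If $(dd^cu)^n\leq(dd^cv)^n$, then $u\geq v$.
\end{fac}

\begin{fac}[\cite{Bl}, \cite{Ko}, \cite{Ce}, \cite{CP}]\label{basic}
Let $\Omega$ be hyperconvex.
\begin{enumerate}
\item If $0\leq f\in L^p(\Omega)$ for some $p>1$, there is a unique $\psi\in\Eo(\Omega)$ with $(dd^c\psi)^n=f\,dV$, and it is continuous.
\item Every element of $\T(\Omega)$ is a decreasing limit of continuous elements of $\T(\Omega)$.
\item For $u,\psi\in\Eo(\Omega)$ we have $\int_\Omega(-u)(dd^c\psi)^n\leq E(u)^{\frac1{n+1}}E(\psi)^{\frac n{n+1}}$.
\end{enumerate}
\end{fac}

In particular, solutions of (\ref{MF}) are continuous.

\begin{fac}[theorems 2.5 and 2.6 of \cite{LP}]\label{LPfact}
Let $\nu$ be a probability measure with bounded density on a hyperconvex domain $\Omega$. Suppose that $\beta>0$ and $\int e^{-\beta v}d\nu\leq A$ for all $v\in\T(\Omega)$. Then the solution $\psi\in\Eo(\Omega)$ of $(dd^c\psi)^n=\nu$ satisfies $|\psi|\leq nA^{1/n}/\beta$. If $\nu=dV/|\Omega|$, then $\gamma(\Omega)\geq\beta A^{-1/n}/2$.
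\end{fac}

\begin{lem}\label{crit}
Let $\nu$ be as above and suppose that, for some $\tau>0$,
\begin{equation}\label{tail}
\nu(\{v<-t\})\leq e^{n(1-t/\tau)}\qquad\text{for all }v\in\T(\Omega),\ t>0 .
\end{equation}
Then $|\psi|\leq7\tau$. If $\nu=dV/|\Omega|$, then $\gamma(\Omega)\geq n/(14\tau)$.

A bound $\nu(\{v<-t\})\leq Ke^{-nt/2}$ implies {\rm(\ref{tail})} for every $\tau\geq\max(2,\frac2n\log K)$.
\end{lem}
\begin{proof}
For $\beta=n/(2\tau)$ we have
\[
\int e^{-\beta v}d\nu\leq e^{\beta\tau}+\int_\tau^\infty\beta e^{\beta t}e^{n-2\beta t}dt=2e^{n/2}.
\]
Thus fact \ref{LPfact} applies with $A^{1/n}\leq2\sqrt e<7/2$. For the last assertion, (\ref{tail}) is trivial if $t\leq\tau$. If $t>\tau$, then $Ke^{-nt/2}\leq e^{n(\tau-t)/2}\leq e^{n(\tau-t)/\tau}$.
\end{proof}

\section{Holomorphic functions on the ball}
Here we estimate holomorphic functions on the sublevel sets of a plurisubharmonic function. We write $dS$ for the invariant probability measure on a sphere, $dV_B=dV/|B|$, and $A^2(B)$ for the Bergman space.

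\begin{fac}[\cite{JL}]\label{JLfact}
If $\varphi$ is a real smooth function near $S^{2n+1}\subset\C^{n+1}$ and $\varphi_j=\partial\varphi/\partial z_j$, then
\[
\Big(\int|\varphi|^{2+\frac2n}dS\Big)^{\frac n{n+1}}\leq\int\varphi^2dS+\frac4{n^2}\int\Big(\sum|\varphi_j|^2-\Big|\sum z_j\varphi_j\Big|^2\Big)dS .
\]
\end{fac}

The next lemma is Carleman's inequality when $n=1$, and we claim no novelty for it. Deriving such inequalities from sharp Sobolev inequalities is an idea of Carlen and Bodmann (\cite{Ca}, \cite{Bo}).

\begin{lem}\label{carleman}
If $H$ is holomorphic near $\overline B$, then
\[
\int_B|H|^2dV_B\leq\Big(\int_{\partial B}|H|^{\frac{2n}{n+1}}dS\Big)^{\frac{n+1}n}.
\]
\end{lem}
\begin{proof}
Put $a_{ij}=\delta_{ij}-z_i\bar z_j$, which is positive definite on $B$. Every smooth function $\Psi$ on $\overline B$ satisfies
\begin{equation}\label{green}
\int_B\sum a_{ij}\Psi_{i\bar j}\,dV_B=n^2\Big(\int_{\partial B}\Psi\,dS-\int_B\Psi\,dV_B\Big).
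\end{equation}
Indeed, both sides are $U(n)$-invariant and polynomials are dense in $C^2(\overline B)$, so it suffices to take $\Psi=|z|^{2k}$. Then the integrand on the left is $k(k+n-1)|z|^{2k-2}-k^2|z|^{2k}$, and both sides equal $n^2k/(n+k)$.

Let $g=\frac n{n+1}\log(|H|^2+\varepsilon)$. We apply fact \ref{JLfact} to $e^{g/2}$, regarded as a function independent of $z_{n+1}$. The projection $S^{2n+1}\to\overline B$ sends $dS$ to $dV_B$. Hence
\[
\Big(\int_Be^{\frac{n+1}ng}dV_B\Big)^{\frac n{n+1}}\leq\int_Be^gdV_B+\frac1{n^2}\int_Be^g\sum a_{ij}g_ig_{\bar j}\,dV_B .
\]
Since $g$ is plurisubharmonic, $e^g\sum a_{ij}g_ig_{\bar j}\leq\sum a_{ij}(e^g)_{i\bar j}$. By (\ref{green}) the right hand side is at most $\int_{\partial B}e^gdS$. We conclude by letting $\varepsilon\to0$.
\end{proof}

We use Berndtsson's theorem with the weights introduced by Berndtsson and Lempert.

\begin{fac}[\cite{Be}, \cite{BeL}]\label{Bern}
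Let $\psi$ be smooth and plurisubharmonic on $\overline B$, let $p>0$, and let $\xi\neq0$ be a continuous linear functional on $A^2(B)$. Then
\[
\sigma\longmapsto\log\sup_{0\neq g\in A^2(B)}\frac{|\xi(g)|^2}{\int_B|g|^2e^{-p\max(\psi+\sigma,0)}dV_B}
\]
is a convex function on $\mathbb R$.
\end{fac}

For the rest of this section, $\psi$ is smooth and strictly plurisubharmonic on $\overline B$, vanishes on $\partial B$, and has mass at most $\gamma^n$.

\begin{prop}\label{decay}
Let $H$ be holomorphic on $B$ and $N(s)=\int_{\{\psi\leq-s\}}|H|^2dV_B$. Then $e^{ns/\gamma}N(s)$ is non-increasing for $s>0$.
\end{prop}
\begin{proof}
The sets $K_s=\{\psi\leq-s\}$ with $s>0$ are compact in $B$. Replacing $H$ by its dilates, we may assume $H\in A^2(B)$. Fix $0<s<s'$ with $N(s')>0$. For $0\leq\sigma\leq s'$ put
\[
\xi(g)=\int_{K_{s'}}g\overline H\,dV_B,\qquad a(\sigma)=\sup_{0\neq g\in A^2(B)}\frac{|\xi(g)|^2}{\int_{K_\sigma}|g|^2dV_B}.
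\]
The Cauchy-Schwarz inequality and the choice $g=H$ give
\begin{equation}\label{as}
a(\sigma)\leq N(s'),\qquad a(s)\geq N(s')^2/N(s).
\end{equation}
As $p\to\infty$, the functions in fact \ref{Bern} increase to $\log a$. Hence $\log a$ is convex on $[0,s']$.

We estimate its slope at $0$. Write $\xi(g)=\int_Bg\overline{H_0}\,dV_B$ with $H_0\in A^2(B)$. Since $H_0$ is the Bergman projection of a compactly supported function, the explicit Bergman kernel shows that it is holomorphic near $\overline B$. We have $a(0)=\|H_0\|^2$, and the choice $g=H_0$ gives
\[
\log a(\sigma)-\log a(0)\geq\log\frac{\|H_0\|^2}{\int_{K_\sigma}|H_0|^2dV_B}\geq\frac1{\|H_0\|^2}\int_{\{\psi>-\sigma\}}|H_0|^2dV_B .
\]
Near $\partial B$ we write $\psi=\phi\cdot(|z|^2-1)$, where $\phi$ is smooth and is positive by Hopf's lemma. By the Stokes theorem the mass of $\psi$ equals $\int_{\partial B}\phi^ndS$. Therefore H\"older's inequality and lemma \ref{carleman} give
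\begin{align*}
\lim_{\sigma\to0}\frac1\sigma\int_{\{\psi>-\sigma\}}|H_0|^2dV_B&=n\int_{\partial B}\frac{|H_0|^2}{\phi}dS\\
&\geq n\Big(\int_{\partial B}|H_0|^{\frac{2n}{n+1}}dS\Big)^{\frac{n+1}n}\Big(\int_{\partial B}\phi^ndS\Big)^{-\frac1n}
\geq\frac n\gamma\|H_0\|^2 .
\end{align*}
Thus the slope of $\log a$ at $0$ is at least $n/\gamma$. By convexity $a(s')\geq e^{n(s'-s)/\gamma}a(s)$. Together with (\ref{as}), this gives $N(s)\geq e^{n(s'-s)/\gamma}N(s')$.
\end{proof}

\begin{lem}\label{moment}
Assume $\gamma<n$, and put $t=-\psi$ and $m=3\gamma/(n-\gamma)$. If $H$ is holomorphic on $B$ and $\int_Bt^2|H|^2dV<\infty$, then
\[
\int_Bt^3|H|^2e^{t}dV\leq m\int_Bt^2|H|^2e^tdV .
\]
\end{lem}
\begin{proof}
Put $k=n/\gamma$, so that $m=3/(k-1)$, and let $g(s)=(s^3-ms^2)e^s$. There is $s_0>0$ such that $g'(s)=se^s(s^2+(3-m)s-2m)$ is negative on $(0,s_0)$ and positive on $(s_0,\infty)$. By proposition \ref{decay} we have $g'(s)N(s)\leq c\,g'(s)e^{-ks}$ for all $s>0$, where $c=e^{ks_0}N(s_0)$. The assumption on $H$ allows us to use Fubini's theorem, and we obtain
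\begin{align*}
\int_Bg(t)|H|^2dV_B&=\int_0^\infty g'(s)N(s)ds\leq ck\int_0^\infty g(s)e^{-ks}ds\\
&=ck\Big(\frac6{(k-1)^4}-\frac{2m}{(k-1)^3}\Big)=0 .\qedhere
\end{align*}
\end{proof}

\section{Functionals on hyperconvex domains}
We now introduce the Moser-Trudinger functional and its dual, following the thermodynamical formalism of \cite{Ber} and \cite{BB}. In this section, a measure means a probability measure $\mu=f\,dV$ with $f\in L^p$ for some $p>1$.

\begin{defn}
Let $\psi_\mu\in\Eo(\Omega)$ solve $(dd^c\psi_\mu)^n=\mu$. We put $I_\Omega(\mu)=E(\psi_\mu)$ and $\Ent(\mu)=\int f\log f\,dV$, and define
\begin{align*}
G_\gamma(u)&=\log\int_\Omega e^{-u}dV-\frac{E(u)}{(n+1)\gamma^n}\qquad(u\in\Eo(\Omega)),\\
F_\Omega(\gamma)&=\sup_\mu\Big(\frac{n\gamma}{n+1}I_\Omega(\mu)-\Ent(\mu)\Big).
\end{align*}
\end{defn}

The function $F_\Omega$ is convex and non-decreasing on $[0,\infty)$, and $F_\Omega(0)=\log|\Omega|$.

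\begin{fac}[\cite{BB}, \cite{DWWZ}]\label{exist}
For $0<\gamma<n+1$, the functional $G_\gamma$ attains its maximum at a solution of {\rm(\ref{MF})}. On $B$ the equation {\rm(\ref{MF})} is solvable only for $\gamma<n+1$, and its solution is unique.
\end{fac}

For the disc the second assertion is classical. Put $\theta=\gamma/(n+1)$. A direct computation shows that the solution on $B$ satisfies
\begin{equation}\label{FS}
u=(n+1)\log(1-\theta+\theta|z|^2),\qquad\int_Be^{-u}dV=\frac{|B|}{1-\theta}.
\end{equation}

\begin{lem}\label{dual}
We have $F_\Omega(\gamma)=\sup G_\gamma$. If $u$ maximizes $G_\gamma$, then $F_\Omega(\gamma)$ is attained at $\mu_u=e^{-u}dV/\int e^{-u}dV$.
\end{lem}
\begin{proof}
Jensen's inequality gives $\log\int e^{-u}dV\geq\int(-u)d\mu-\Ent(\mu)$, with equality for $\mu=\mu_u$. Taking $u=\gamma\psi_\mu$, we get $\sup G_\gamma\geq F_\Omega(\gamma)$. Conversely, fact \ref{basic} and Young's inequality give
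\[
\int(-u)d\mu_u\leq\frac{E(u)}{(n+1)\gamma^n}+\frac{n\gamma}{n+1}I_\Omega(\mu_u).
\]
Hence $G_\gamma(u)\leq\frac{n\gamma}{n+1}I_\Omega(\mu_u)-\Ent(\mu_u)$.
\end{proof}

\begin{lem}\label{mono}
Let $M$ and $\Omega$ be hyperconvex, with measures $\mu'$ on $M$ and $\mu$ on $\Omega$.
\begin{enumerate}
\item If $M\subset\Omega$ and $\mu|_M=p\mu'$, then $\int_M(-\psi_\mu)d\mu\geq p^{1+1/n}I_M(\mu')$. In particular $F_M\leq F_\Omega$.
\item Let $\Phi\colon\Omega\to M$ be a holomorphic map whose fibres are the orbits of a holomorphic involution $\iota\neq\mathrm{id}$. If $\iota_*\mu=\mu$ and $\mu'=\Phi_*\mu$, then $I_\Omega(\mu)\leq2^{-1/n}I_M(\mu')$.
\end{enumerate}
\end{lem}
\begin{proof}
In the first case, fact \ref{comp} gives $\psi_\mu\leq p^{1/n}\psi_{\mu'}$ on $M$. In the second case $(dd^c(\psi_{\mu'}\circ\Phi))^n=2\mu$, since this holds outside the critical set of $\Phi$ and neither side charges that set. Fact \ref{comp} then gives $\psi_\mu\geq2^{-1/n}\psi_{\mu'}\circ\Phi$. Both assertions follow by integration against $\mu$.
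\end{proof}

We need a version of the volume estimates of \cite{ACKPZ} and \cite{DWWZ} with a constant independent of $n$.

\begin{lem}\label{skoda}
If $\Omega\subset B$ is hyperconvex and $v\in\T(\Omega)$, then $|\{v<-t\}|\leq2|B|e^{-nt/2}$ for $t>0$.
\end{lem}
\begin{proof}
We may assume that $\{v<-t\}$ is not empty. Let $\mu$ be the normalized Lebesgue measure on it and $u=\max(v,-t)$. Then $E(u)\leq t=\int(-u)d\mu$. Fact \ref{basic} gives $I_\Omega(\mu)\geq t$, and lemma \ref{mono} gives $I_B(\mu)\geq t$. By lemma \ref{dual} and (\ref{FS}) with $\theta=1/2$,
\[
\frac{nt}2+\log|\{v<-t\}|\leq F_B\Big(\frac{n+1}2\Big)\leq\log(2|B|).\qedhere
\]
\end{proof}

\section{Mean field equation}
From now on $n\geq2$.

\subsection{The first eigenvalue}
For a smooth strictly plurisubharmonic function $\psi$ and a real function $w$ we put
\[
\square w=\sum\psi^{i\bar j}w_{i\bar j},\qquad|\partial w|^2=\sum\psi^{i\bar j}w_iw_{\bar j}.
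\]
The operator $\square$ is symmetric with respect to $(dd^c\psi)^n$, and $\int|\partial w|^2(dd^c\psi)^n$ is its Dirichlet form.

\begin{prop}\label{gap}
Let $\psi$ be smooth and strictly plurisubharmonic on $\overline B$, zero on $\partial B$, and of mass at most $\gamma^n$, where $\gamma<n^2/(n+3)$. Let $J$ be holomorphic and nowhere zero near $\overline B$. Put $\mu=e^{-\psi}|J|^2dV$ and assume $e^{-\varepsilon}\mu\leq(dd^c\psi)^n\leq e^\varepsilon\mu$. Then $\eta=n-\frac{3\gamma}{n-\gamma}$ is positive, and
\[
\int_B|\partial w|^2(dd^c\psi)^n\geq e^{-2\varepsilon}\Big(1+\frac\eta{\sup|\psi|}\Big)\int_Bw^2(dd^c\psi)^n
\]
for every real Lipschitz function $w$ vanishing on $\partial B$.
\end{prop}
\begin{proof}
The inequality $\eta>0$ is equivalent to $\gamma<n^2/(n+3)$. By density we may assume $w\in C_0^\infty(B)$. Put $t=-\psi$ and $f=w/t$. We have $|\partial w|^2=t^2|\partial f|^2+\re\langle\partial(tf^2),\partial t\rangle$ and $\square t=-n$. Integration by parts gives
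\begin{equation}\label{hardy}
\int|\partial w|^2(dd^c\psi)^n=\int\Big(t^2|\partial f|^2+n\frac{w^2}t\Big)(dd^c\psi)^n .
\end{equation}

We write $t^2\mu=e^{-\varphi}dV$, where $\varphi=\psi-2\log(-\psi)-\log|J|^2$. Since $-\log(-\psi)$ is plurisubharmonic, $dd^c\varphi\geq dd^c\psi$. Let $H$ be the orthogonal projection of $f$ onto the holomorphic functions in $L^2(t^2\mu)$, and denote the norm of this space by $\|\cdot\|$. Then $f-H$ is the solution of least norm of $\bar\partial g=\bar\partial f$. H\"ormander's estimate (\cite{Ho}, \cite{De}) bounds its squared norm by $\int\sum\varphi^{i\bar j}f_if_{\bar j}\,e^{-\varphi}dV$. Hence
\begin{equation}\label{horm}
\int w^2d\mu-\|H\|^2=\|f-H\|^2\leq\int t^2|\partial f|^2d\mu .
\end{equation}
Lemma \ref{moment}, applied to $HJ$, gives $\int t^3|H|^2d\mu\leq(n-\eta)\|H\|^2$. Therefore
\[
\|H\|^4=\Big|\int w\overline H\,t\,d\mu\Big|^2\leq\int\frac{w^2}td\mu\int t^3|H|^2d\mu\leq(n-\eta)\|H\|^2\int\frac{w^2}td\mu .
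\]
Thus $\|H\|^2\leq(n-\eta)\int w^2t^{-1}d\mu$. Combining this with (\ref{hardy}) and (\ref{horm}), we obtain
\[
\int|\partial w|^2(dd^c\psi)^n\geq e^{-\varepsilon}\int\Big(1+\frac\eta t\Big)w^2d\mu ,
\]
which implies the proposition.
\end{proof}

By dilation, proposition \ref{gap} holds on a ball of any radius.

\subsection{Estimates on general domains}
In this subsection we prove (\ref{tail}) for $\nu=dV/|\Omega|$ under two different assumptions.

\begin{lem}\label{slice}
Let $\Omega\subset B$ be hyperconvex and let $v\in\T(\Omega)$ be continuous. For $t\geq0$ put $\Omega_t=\{v<-t\}$ and $L_t=1+\frac1n\log(|B|/|\Omega_t|)$. If $\Omega_t\neq\emptyset$, then for all $\sigma>0$
\[
|\Omega_{t+2\sigma}|\leq\sigma^{-n}(28L_t)^{n-1}|\Omega_t| .
\]
\end{lem}
\begin{proof}
We write points as $(w,z)\in\C^{n-1}\times\C$. Let $B'$ be the unit ball of $\C^{n-1}$ and let $A(w)\leq\pi$ be the area of the slice of $\Omega_t$ over $w$. Solve
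\[
(dd^c\chi)^{n-1}=\frac{A(w)}{|\Omega_t|}dV(w),\qquad\chi\in\Eo(B').
\]
By lemma \ref{skoda} in dimension $n-1$, the last assertion of lemma \ref{crit} applies to this probability measure with $K=2\pi|B'|/|\Omega_t|=2n|B|/|\Omega_t|$. Since $\log K\leq nL_t$, we may take $\tau=4L_t$. Hence $|\chi|\leq R:=28L_t$.

Let $U\subset\C$ be bounded and open, and let $g$ be superharmonic on $U$, continuous on $\overline U$ and zero on $\partial U$. Then $\int_Ug\,dV\leq|U|\int_U(-dd^cg)$. This is the Riesz representation together with the classical bound $|U|/(4\pi)$ for the torsion function (\cite{Ba}). We apply it to $g=-v-t-\sigma$ on each slice $U_w$ of $\Omega_{t+\sigma}$. Since $|U_w|\leq A(w)$ and $g>\sigma$ on $\Omega_{t+2\sigma}$, integration in $w$ gives
\[
\sigma|\Omega_{t+2\sigma}|\leq\int_{B'}A(w)\Big(\int_{U_w}dd_z^cv\Big)dV(w)=|\Omega_t|\int_{\Omega_{t+\sigma}}dd^cv\wedge(dd^c\chi)^{n-1}.
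\]
The function $\tilde\chi=\sigma\chi/R-t$ takes values in $[-t-\sigma,-t]$, so $\Omega_{t+\sigma}\subset\{v<\tilde\chi\}$. By fact \ref{comp}, the last integral is at most $(R/\sigma)^{n-1}\int_\Omega(dd^cv)^n\leq(R/\sigma)^{n-1}$.
\end{proof}

\begin{prop}\label{general}
For every hyperconvex domain $\Omega$, the measure $dV/|\Omega|$ satisfies {\rm(\ref{tail})} with $\tau=305\,L(\Omega)^{(n-1)/n}$.
\end{prop}
\begin{proof}
After a complex affine change of coordinates we have $Q=B$. By fact \ref{basic} we may assume that $v$ is continuous and not identically zero. In the notation of lemma \ref{slice} we have $L_0=L:=L(\Omega)$, and we put $L_t=\infty$ if $\Omega_t$ is empty. We have to show that $L_t-L\geq t/\tau-1$.

Since $\tau/2\geq e(56L)^{(n-1)/n}$, lemma \ref{slice} with $\sigma=\tau/2$ gives $L_{t+\tau}\geq L_t+1$ whenever $L_t\leq2L$. As $L_t$ is non-decreasing, it follows that
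\[
L_t-L\geq\min(t/\tau-1,L).
\]
It remains to consider the case $t/\tau-1>L$. Lemma \ref{skoda} gives $L_t\geq t/2$, and so $L_t-L\geq t/2-t/\tau\geq t/\tau$.
\end{proof}

\begin{prop}\label{squeeze}
Let $\Omega$ be hyperconvex and $0<s\leq1$. Suppose that for every $p\in\Omega$ there is an injective holomorphic map $g_p\colon\Omega\to B$ with $g_p(p)=0$ and $g_p(\Omega)\supset sB$. Then $dV/|\Omega|$ satisfies {\rm(\ref{tail})} with $\tau=24\log(e/s)$.
\end{prop}
\begin{proof}
Let $d$ be the Kobayashi distance of $\Omega$. Comparing it with those of $B$ and $sB$, we have
\[
|g_p(x)-g_p(y)|\leq d(x,y)\leq\frac2s|g_p(x)-g_p(y)|,
\]
where the second inequality holds if $g_p(x),g_p(y)\in\frac s2B$. Put $\rho=s^2/16$ and choose a maximal set $\{p_j\}$ with mutual distances at least $\rho$. Write $g_j=g_{p_j}$. The sets $U_j=g_j^{-1}(\rho B)$ cover $\Omega$.

Put $V_j=g_j^{-1}(2\rho B)$ and fix $p\in\Omega$. If $p\in V_j$, then $d(p,p_j)<s/4$. The corresponding points $g_p(p_j)$ lie in $\frac s4B$ and have mutual distances at least $s\rho/2$. By comparing volumes, $p$ lies in at most $(17/s^2)^{2n}$ of the sets $V_j$.

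The density of $(g_j)_*dV$ is the squared modulus of a holomorphic function. By the mean value inequality it is at most $|V_j|/(\rho^{2n}|B|)$ on $\rho B$. Lemma \ref{skoda} on $g_j(\Omega)$ now gives $|U_j\cap\{v<-t\}|\leq2\rho^{-2n}e^{-nt/2}|V_j|$. Summing over $j$, we obtain
\[
|\{v<-t\}|\leq2(272/s^4)^{2n}e^{-nt/2}|\Omega| .
\]
The last assertion of lemma \ref{crit} completes the proof.
\end{proof}

\subsection{Domains with two solutions}
We join two copies of a domain and compare symmetric measures with unsymmetric ones. For $1/2\leq r<1$ and $\zeta\in\Delta$ put
\[
f_r(\zeta)=\frac{(1-r^4)\zeta}{r(1-r^2\zeta^2)},\qquad b_r(\zeta)=\frac{\zeta^2-r^2}{1-r^2\zeta^2}.
\]
The function $f_r$ is odd and univalent near $\overline\Delta$. The function $1/f_r$ maps $\Delta$ onto the exterior of the ellipse with real semi-axis $r/(1+r^2)\leq1/2$ and imaginary semi-axis $r/(1-r^2)$. Hence $D_r=f_r(\Delta)$ contains the discs $\pm1+\Delta$ and lies in $3\Delta$.

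The map $q_r=b_r\circ f_r^{-1}\colon D_r\to\Delta$ is proper, its fibres are the sets $\{w,-w\}$, and $q_r(1)=0$. For $w=f_r(\zeta)$ we compute
\begin{equation}\label{der}
f_r'(\zeta)=\frac{(1-r^4)(1+r^2\zeta^2)}{r(1-r^2\zeta^2)^2},\qquad|q_r'(w)|=\frac{2r|\zeta|}{|1+r^2\zeta^2|}\geq r|\zeta| .
\end{equation}
We write points as $(w,z')\in\C\times\C^{n-1}$ and put $\iota(w,z')=(-w,z')$.

\begin{prop}\label{double}
Let $M\subset\Delta\times\C^{n-1}$ be hyperconvex and $0<\gamma<n+1$. For $1/2\leq r<1$, let $\Omega_r\subset D_r\times\C^{n-1}$ be an $\iota$-invariant hyperconvex domain containing $M+(1,0)$. Assume that $\Phi_r(w,z')=(q_r(w),\kappa_rz')$ maps $\Omega_r$ into $M$ for some $\kappa_r\in[\sqrt r,1]$. Put
\[
h(p)=pF_M(p^{1/n}\gamma)-p\log p,\qquad h(0)=0 .
\]
If {\rm(\ref{MF})} has only one solution on each $\Omega_r$, then $h(p)+h(1-p)\leq2h(1/2)$ for all $p\in[0,1]$.
\end{prop}
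\begin{proof}
The domain $\Omega_r$ contains two disjoint isometric copies of $M$. Placing arbitrary measures on them with weights $p$ and $1-p$, we obtain from lemma \ref{mono}
\begin{equation}\label{lower}
h(p)+h(1-p)\leq F_{\Omega_r}(\gamma).
\end{equation}

By uniqueness and fact \ref{exist}, the solution $u$ on $\Omega_r$ is $\iota$-invariant and maximizes $G_\gamma$. By lemma \ref{dual}, $F_{\Omega_r}(\gamma)$ is attained at $\mu=\mu_u$. We claim that the density of $\mu$ is bounded in $L^2$ independently of $r$. All the domains $\Omega_r$ lie in one ball $\hat B$. For a fixed $\gamma'\in(\gamma,n+1)$ we have
\[
\frac{n(\gamma'-\gamma)}{n+1}I_{\Omega_r}(\mu)\leq F_{\Omega_r}(\gamma')-F_{\Omega_r}(\gamma)\leq F_{\hat B}(\gamma')-\log|M| .
\]
Thus $E(u)=\gamma^{n+1}I_{\Omega_r}(\mu)$ is bounded. The inequality $G_\gamma(2u)\leq F_{\hat B}(\gamma)$ then bounds $\int e^{-2u}dV$. Since $\int e^{-u}dV\geq|M|$, the claim follows.

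Regard $\zeta=f_r^{-1}(w)$ as a function on $\Omega_r$. As $r\to1$, the derivative $f_r'$ tends to $0$ locally uniformly on $\Delta$, while $\int_\Delta|f_r'|^2dV\leq9\pi$. Therefore
\[
\int_{\Omega_r}(\log|\zeta|)^2dV\leq C\int_\Delta(\log|\zeta|)^2|f_r'|^2dV\longrightarrow0 .
\]
By the claim, $\int\log|\zeta|\,d\mu\to0$.

By (\ref{der}), the Jacobian $J_r$ of $\Phi_r$ satisfies $|J_r|\geq r^n|\zeta|$. Hence $\mu'=(\Phi_r)_*\mu$ has a density in $L^{3/2}$, and
\[
\Ent(\mu')=\Ent(\mu)+\log2-\int\log|J_r|^2d\mu\leq\Ent(\mu)+\log2+o(1).
\]
The second part of lemma \ref{mono} now gives
\[
F_{\Omega_r}(\gamma)\leq F_M(2^{-1/n}\gamma)+\log2+o(1)=2h(1/2)+o(1).
\]
We combine this with (\ref{lower}) and let $r\to1$.
\end{proof}

\begin{lem}\label{toric}
Let $\ell\geq36$, $\gamma=6n\ell^{-(n-1)/n}$ and $M=\{z\in\Delta^n\mid|z_1\cdots z_n|^2<e^{-2n\ell}\}$. Then $\gamma\leq n$ and $h(1)>2h(1/2)$.
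\end{lem}
\begin{proof}
The first assertion follows from $\ell^{(n-1)/n}\geq6$. Put $x_k=-\log|z_k|^2$ and
\[
\rho=\max\Big(-1,\ -\frac{x_1}\ell,\dots,-\frac{x_n}\ell,\ 2n\ell-\sum x_k\Big)\in\Eo(M).
\]
This is a convex function of the variables $\log|z_k|^2$. Its mass is at most $n!$ times the volume of the convex hull of its slopes $0$, $e_k/\ell$ and $(1,\dots,1)$, where the $e_k$ are the standard basis vectors. This gives $E(\rho)\leq n\ell^{1-n}$.

We have $\rho=-1$ on the set $A=\{x_k\geq\ell\text{ for all }k,\ \sum x_k\geq2n\ell+1\}$. The Lebesgue measure corresponds to $\pi^ne^{-\sum x_k}dx$, so
\[
|M|=\pi^ne^{-2n\ell}\sum_{j=0}^{n-1}\frac{(2n\ell)^j}{j!},\qquad
|A|=\pi^ne^{-2n\ell-1}\sum_{j=0}^{n-1}\frac{(n\ell+1)^j}{j!}\geq e^{-n}|M| .
\]
Let $K=6n^{1-1/n}\geq4n$, so that $K^nn\ell^{1-n}=\gamma^n$. By lemma \ref{dual},
\[
F_M(\gamma)-F_M(0)\geq G_\gamma(K\rho)-\log|M|\geq K-n-\frac K{n+1}\geq\frac{5n}3 .
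\]
Since $F_M$ is convex and $1-2^{-1/n}\geq1/(2n)$, we obtain
\[
F_M(\gamma)-F_M(2^{-1/n}\gamma)\geq\frac56>\log2 .\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}
We begin with the two theorems on general domains.

\begin{proof}[Proof of theorem \ref{B}]
The lower bound follows from proposition \ref{general} and lemma \ref{crit}.

If $L<76$, the ball satisfies $L(B)=1$ and $\gamma(B)=n+1\leq120\,nL^{-(n-1)/n}$. If $L\geq76$, we take $M$ and $\gamma$ from lemma \ref{toric} with $\ell=(L-4)/2\geq L/3$, and put
\[
\Omega_r=\{(w,z')\in D_r\times\C^{n-1}\mid(q_r(w),z')\in M\}.
\]
This set is connected, because its fibres over $D_r$ are star-shaped about $0$. It is hyperconvex, because $q_r$ is proper. The Schwarz lemma gives $|q_r(1+x)|\leq|x|$ on $\Delta$, so $\Omega_r$ contains $M+(1,0)$. By lemma \ref{toric} and proposition \ref{double} with $\kappa_r=1$ and $p=1$, some $\Omega_r$ carries two solutions. Hence $\gamma(\Omega_r)\leq\gamma\leq18nL^{-(n-1)/n}$.

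Finally, $\Omega_r$ lies in the ellipsoid $|w|^2/9+|z'|^2<n$, whose volume is at most $9\pi^ne^n$, and $|\Omega_r|\geq\pi^ne^{-2n\ell}$. Thus $L(\Omega_r)\leq4+2\ell=L$.
\end{proof}

\begin{proof}[Proof of theorem \ref{C}]
Hyperconvexity and the hypothesis of proposition \ref{squeeze} are biholomorphically invariant. By lemma \ref{crit}, it suffices to verify that hypothesis with $s=1/(3n)$ when $\Omega$ is convex. The existence of some $s>0$ is known (\cite{KZ}).

Let $p=0$. The complex linear forms $l$ with $\re l\leq1$ on $\Omega$ form a compact set with non-empty interior. Choose $l_1,\dots,l_n$ in this set with $|\det(l_1,\dots,l_n)|$ maximal. By Cramer's rule, every $l$ in the set has the form $\sum c_jl_j$ with $|c_j|\leq1$. Therefore $\Omega$ contains $\{\sum|l_j|<1\}$.

The functions $y_j=l_j/(2-l_j)$ embed $\Omega$ in $\Delta^n$. Since $l_j=2y_j/(1+y_j)$, the image contains $\{\sum|y_j|<1/3\}$. Hence $g_p=y/\sqrt n$ maps $\Omega$ into $B$, and its image contains $\frac1{3n}B$.
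\end{proof}

It remains to prove the main theorem.

\begin{main}
Let $n\geq2$.
\begin{enumerate}
\item[{\rm(i)}] If $0<\gamma<\frac{n^2}{n+3}$, then {\rm(\ref{MF})} has exactly one solution on every bounded domain biholomorphic to the ball.
\item[{\rm(ii)}] If $2^{1/n}n<\gamma<n+1$, then {\rm(\ref{MF})} has at least two solutions on some bounded domain with real analytic boundary which is biholomorphic to the ball.
\end{enumerate}
\end{main}

\begin{proof}
(i) A solution exists by fact \ref{exist}. Given two solutions, we pull them back to $B$ by a biholomorphic map with Jacobian $J$. We obtain continuous functions $u_1,u_2\in\Eo(B)$ of mass $\gamma^n$ such that
\[
(dd^cu_i)^n=\lambda_ie^{-u_i}|J|^2dV ,
\]
and we may assume $0<\lambda_1\leq\lambda_2$.

We first replace them by smooth functions. Let $\varepsilon>0$ be small, and let $C$ denote constants independent of $\varepsilon$. Choose $\rho\in(1-\varepsilon,1)$ with $|u_i|\leq\varepsilon$ on $\partial(\rho B)$, and smooth functions $\tilde u_i$ with $|\tilde u_i-u_i|\leq\varepsilon$ on $\rho\overline B$. By \cite{CKNS} there are smooth strictly plurisubharmonic functions $\psi_i$ on $\rho\overline B$ which vanish on the boundary and satisfy
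\[
(dd^c\psi_i)^n=\lambda_ie^{-\tilde u_i}|J|^2dV .
\]
Fact \ref{comp} gives $e^{\varepsilon/n}u_i\leq\psi_i\leq e^{-\varepsilon/n}(u_i+\varepsilon)$. Hence $|\psi_i-u_i|+|\psi_i-\tilde u_i|\leq C\varepsilon$.

Fix $\gamma_1\in(\gamma,n^2/(n+3))$. For small $\varepsilon$ the mass of $\psi_1$ is at most $e^\varepsilon\gamma^n\leq\gamma_1^n$. We apply proposition \ref{gap} on $\rho B$ to $\psi_1$, $\sqrt{\lambda_1}J$ and $\gamma_1$, with $C\varepsilon$ in place of $\varepsilon$. Since $\sup|\psi_1|$ is bounded, there is $\delta>0$ such that the first Dirichlet eigenvalue of the operator $-\square$ of $\psi_1$ is at least $1+\delta$ for all small $\varepsilon$.

Put $w=\psi_2-\psi_1$ and $w_+=\max(w,0)$. By the concavity of $\log\det$,
\[
\square w\geq\log\frac{(dd^c\psi_2)^n}{(dd^c\psi_1)^n}\geq\tilde u_1-\tilde u_2\geq-w-C\varepsilon .
\]
We multiply by $w_+$ and integrate by parts over $\rho B$. This gives
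\[
(1+\delta)\int w_+^2(dd^c\psi_1)^n\leq\int|\partial w_+|^2(dd^c\psi_1)^n\leq\int w_+^2(dd^c\psi_1)^n+C\varepsilon .
\]
Letting $\varepsilon\to0$, we find that $u_2\leq u_1$ on $B$. Hence $\lambda_2e^{-u_2}\geq\lambda_1e^{-u_1}$. Both sides have integral $\gamma^n$ against $|J|^2dV$, so they are equal. Since $\lambda_1\leq\lambda_2$ and $u_2\leq u_1$, it follows that $u_1=u_2$.

(ii) Let $\Omega_r$ be the image of $B$ under the Roper-Suffridge extension $(\zeta,z')\mapsto(f_r(\zeta),\sqrt{f_r'(\zeta)}\,z')$ of $f_r$ (\cite{RS}). This map is biholomorphic near $\overline B$, so $\partial\Omega_r$ is real analytic. We have
\[
\Omega_r=\{(f_r(\zeta),z')\mid\zeta\in\Delta,\ |z'|^2<(1-|\zeta|^2)|f_r'(\zeta)|\},
\]
which is $\iota$-invariant. If $f_r(\zeta)=1+x$ with $x\in\Delta$, the Schwarz-Pick lemma gives $(1-|\zeta|^2)|f_r'(\zeta)|\geq1-|x|^2$. Hence $\Omega_r$ contains $B+(1,0)$. By (\ref{der}),
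\[
1-|b_r(\zeta)|^2=\frac{(1-r^4)(1-|\zeta|^4)}{|1-r^2\zeta^2|^2}\geq r(1-|\zeta|^2)|f_r'(\zeta)| .
\]
Thus the domains $\Omega_r$ are as in proposition \ref{double}, with $M=B$ and $\kappa_r=\sqrt r$.

By lemma \ref{dual},
\[
pF_B(p^{1/n}\gamma)=\max_u\Big(p\log\int_Be^{-u}dV-\frac{E(u)}{(n+1)\gamma^n}\Big).
\]
The maximum is attained at the function in (\ref{FS}) with $\theta=p^{1/n}\gamma/(n+1)$, so it is smooth in $p$. Being a maximum of affine functions of $p$, it has derivative $\log(|B|/(1-\theta))$. Therefore
\[
h'(p)=\mathrm{const}-\log\big(\theta^n(1-\theta)\big).
\]
This is strictly increasing where $\theta>n/(n+1)$. Since $\gamma>2^{1/n}n$, that condition holds at $p=1/2$. Hence $h$ is strictly convex near $1/2$, and $h(p)+h(1-p)>2h(1/2)$ for $p\neq1/2$ close to $1/2$. By proposition \ref{double}, the equation (\ref{MF}) has at least two solutions on some $\Omega_r$.
\end{proof}

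\end{document}
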